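\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Lcal}{\mathcal{L}}

\title{\scshape A short proof of Carmesin's Menger-type theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carmesin proved that if all finite subsets of a vertex set $A$ in a digraph can be linked to a set $B$, then $A$ can be linked, by disjoint paths and rays, to $B$ and to the vertices and rays dominating it. This is the reason why his topological gammoids are matroids.

We give a short proof that uses only Menger's theorem and the axiom of choice. We enlarge $A$ as far as possible, well-order the edges, and take the least linkage from each finite subset of $A$. These linkages converge, and their limit is as required.
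\end{abstract}

\section{Introduction}

In a finite digraph $G$, the vertex sets that can be linked to a given set $B$ by disjoint paths form a matroid, known as a gammoid \cite{perfect,oxley}. In an infinite digraph they need not \cite{ALM1}. In answer to a question of Diestel, Carmesin \cite{carmesin} showed that one does get a matroid if the linking paths are allowed to approach $B$ without arriving there. The substance of his result is a Menger-type theorem, of which we give a short proof.

\vspace{0.3cm}

We recall his definitions.\footnote{Paths are finite and may consist of a single vertex. In a digraph, paths and rays are directed away from their first vertex. `Disjoint' means vertex-disjoint.}
A ray \emph{dominates} $B$ if it sends infinitely many disjoint paths to $B$. A vertex $v$ \emph{dominates} $B$ if it sends infinitely many paths to $B$ that pairwise meet only in $v$. Consider a family $(Q_a\mid a\in A)$ of disjoint paths and rays such that $Q_a$ has first vertex $a$. It is a \emph{linkage} from $A$ to $B$ if every $Q_a$ is a path ending in $B$. It is a \emph{domination linkage} from $A$ to $B$ if every $Q_a$ is a path ending in $B$, a path ending in a vertex that dominates $B$, or a ray that dominates $B$. The \emph{topological gammoid} $\Lcal_T(G,B)$ is the collection of vertex sets from which there is a domination linkage to $B$.

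\begin{thm}[Carmesin \cite{carmesin}]\label{matroid}
For every digraph $G$ and every $B\se V(G)$, the members of $\Lcal_T(G,B)$ are the independent sets of a finitary matroid.
\end{thm}

Call a set \emph{linkable} if there is a linkage from it to $B$, and \emph{finitely linkable} if all its finite subsets are linkable. In an undirected graph, the \emph{closure} of $B$ is, as in \cite{carmesin}, made up of $B$, the vertices that dominate $B$, and the ends whose rays dominate $B$. Theorem~\ref{matroid} follows quickly from the main theorem of \cite{carmesin}:

\begin{thm}[Carmesin \cite{carmesin}]\label{main}
Let $A$ and $B$ be sets of vertices of $G$, which may have any cardinality.
\begin{enumerate}[\rm(i)]
\item If $G$ is a digraph, then it contains a domination linkage from $A$ to $B$ exactly when $A$ is finitely linkable.
\item If $G$ is an undirected graph, then disjoint paths and rays link $A$ to the closure of $B$ exactly when $A$ is finitely linkable.
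\end{enumerate}
\end{thm}

The difficulty is that a limit of arbitrary finite linkages need not be a domination linkage. For example, take the one-way infinite ladder with first rung $ab$, and let $B=\{b\}$. The $a$--$b$ paths that cross at the $n$th rung converge to a ray that does not dominate $B$.

The only earlier proof that we know is Carmesin's.\footnote{Our description of that proof, and all statement numbers, refer to the arXiv version of \cite{carmesin}.}
He first identifies and clones vertices so that every vertex lies behind a tight finite cut. He then shows that these cuts can be uncrossed and satisfy a chain condition. Finally he chooses compatible linkages for all of the cuts by a transfinite recursion, which maintains six conditions on a partial choice function.

We keep three of his ideas. The first is to make $A$ maximal, which produces tight separators \cite[Lemma~3.3]{carmesin}. The second is that linkages cross a tight separator in a rigid way and can be spliced there \cite[Lemmas~3.4 and~3.5, Section~3.4]{carmesin}. The third is to obtain each $Q_a$ as a union of initial segments. What we add is that compatibility comes for free if one always takes the \emph{least} linkage with respect to a single well-ordering of the edges. Thus we never have to compare two separators, and the auxiliary graphs, the uncrossing, the chain condition and the recursion all disappear. Breaking ties lexicographically is itself a standard device for making optimal solutions unique in finite optimisation; see Charnes \cite{charnes} and, for shortest paths, Hartvigsen and Mardon \cite{HM} and \cite[Section~6.2]{CCE}.

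Among related results, Afzali, Law and M\"uller \cite{ALM2} showed that the topological gammoids are precisely the finitary gammoids. Aharoni and Berger \cite{AB} proved Erd\H{o}s's version of Menger's theorem for infinite graphs, and Reich \cite{reich} recently proved a Menger theorem for ends of digraphs. We use none of these.

Section~\ref{prelims} contains the easy implication of Theorem~\ref{main}(i), and Section~\ref{proof} contains the whole proof of the other one. In Section~\ref{variants} we deduce Theorem~\ref{main}(ii) and the edge versions of the theorem, and in Section~\ref{gammoids} we deduce Theorem~\ref{matroid}.

\section{Preliminaries}\label{prelims}

We follow \cite{diestel} for graph-theoretic notation. In particular, $Px$ and $xP$ are the segments of a path $P$ up to and from its vertex $x$. Parallel edges are allowed, and loops play no role. We regard a linkage also as a subgraph, the union of its paths. In this section and the next, $G$ is a digraph and $B\se V(G)$.

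A vertex set $T$ \emph{separates} a vertex or vertex set from $B$ if every path from it to $B$ meets $T$, possibly in an endvertex. We use Menger's theorem in the following form.\footnote{See \cite[Theorem~9.1]{schrijver} for finite digraphs. The extension to infinite $G$ is standard. Take a largest family of disjoint paths from $F$ to $B$, say $k<|F|$ of them. If no $k$ of their vertices separate $F$ from $B$, add a path witnessing this for each of the finitely many choices. The resulting finite digraph violates the finite theorem.}

\begin{thm}[Menger]\label{menger}
If a finite vertex set $F$ is not linkable, then some set of fewer than $|F|$ vertices separates $F$ from $B$.
\end{thm}

\begin{lem}\label{criterion}
A vertex $z$ lies in $B$ or dominates $B$ if and only if, for every finite $S\se V(G)$, some path from $z$ to $B$ avoids $S-z$. A ray dominates $B$ if and only if, for every finite $S\se V(G)$, some path from the ray to $B$ avoids $S$.
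\end{lem}

\begin{proof}
If $z\in B$, both sides of the first statement hold. Otherwise, and for rays, the set to be avoided meets only finitely many of the paths that witness domination. Conversely, such paths can be found one after another, by letting $S$ be the vertex set of those found so far.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~2.2]{carmesin}}]\label{easy}
If $(Q_a\mid a\in A)$ is a domination linkage to $B$, then $A$ is finitely linkable.
\end{lem}

\begin{proof}
Let $F\se A$ be finite, and let $T$ be a set of fewer than $|F|$ vertices. Some $Q_a$ with $a\in F$ avoids $T$, and by Lemma~\ref{criterion} so does some path from $Q_a$ to $B$. Hence $T$ does not separate $F$ from $B$. By Theorem~\ref{menger}, $F$ is linkable.
\end{proof}

\section{Proof of Theorem~\ref{main}(i)}\label{proof}

Let $A$ be finitely linkable. By Lemma~\ref{easy}, it remains to find a domination linkage from $A$ to $B$. The union of a chain of finitely linkable sets is finitely linkable, so by Zorn's lemma $A$ lies in a maximal such set. A domination linkage from that set contains one from $A$. We may therefore assume that \emph{$A$ is a maximal finitely linkable set}. In this section, $F$ and $F'$ always denote finite subsets of $A$.

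\subsection{Least linkages}

Fix a well-ordering of $E(G)$. For distinct finite edge sets $Y$ and $Z$, write $Y\prec Z$ if the largest edge of the symmetric difference $Y\triangle Z$ lies in $Z$. This is the colexicographic order, which is again a well-ordering.\footnote{To find the least member of a non-empty family, minimise the largest edge, then the second largest, and so on, until one of the remaining sets has no edge left. This happens after finitely many steps, since the selected edges decrease.}
For each $F$, let $L_F$ be the linkage from $F$ to $B$ whose edge set is $\prec$-least.

The next lemma says that the linkages $L_F$ settle down at every vertex as $F$ grows.

\begin{lem}\label{stable}
For every vertex $v$ there is a finite set $F_v\se A$ for which one of the following holds.
\begin{enumerate}[\rm(1)]
\item For all $F\supseteq F_v$, the linkage $L_F$ avoids $v$.
\item There is a path $R_v$ ending in $v$ which, for all $F\supseteq F_v$, is an initial segment of a path of $L_F$.
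\end{enumerate}
\end{lem}

\begin{proof}
We first find a finite set $F_v\se A$ and a set $T$ of at most $|F_v|$ vertices that separates $F_v+v$ from $B$. If $v\in A$, take $F_v=T=\{v\}$. If $v\notin A$, the maximality of $A$ gives a finite $F_v\se A$ such that $F_v+v$ is not linkable, and Theorem~\ref{menger} gives $T$. Let $X$ be the set of all vertices that $T$ separates from $B$. It includes $T$ and $F_v+v$.

Let $F\supseteq F_v$. The $|F_v|$ paths of $L_F$ that start in $F_v$ are disjoint and all meet $T$. So each of them has exactly one vertex in $T$, together they cover $T$, and the other paths of $L_F$ avoid $T$. Let $H_F$ be the union of the initial segments of these $|F_v|$ paths up to and including their vertices in $T$. Then
\begin{equation}\tag{$*$}\label{star}
V(L_F)\cap X=V(H_F).
\end{equation}
Indeed, from a vertex of $L_F$ outside $H_F$ we can follow its path to $B$ without meeting $T$, so it is not in $X$. On the other hand, a vertex of $H_F$ either lies in $T$ or is reached from $F_v$ by a path avoiding $T$. As $T$ separates $F_v$ from $B$, it lies in $X$ in both cases.

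We claim that $H_F=H_{F'}$ for all $F,F'\supseteq F_v$. Suppose not. Both graphs are linkages from $F_v$ onto $T$, so their edge sets differ, say $E(H_{F'})\prec E(H_F)$. Replace $H_F$ by $H_{F'}$ in $L_F$. That is, continue each path of $H_{F'}$ from its last vertex along the path of $L_F$ through that vertex, and keep the paths of $L_F$ that avoid $T$. By \eqref{star}, the graph $H_{F'}$ lies inside $X$, while the vertices of $L_F$ not in $H_F$ lie outside $X$. Hence the result is a linkage $L$ from $F$ to $B$, and
\[
E(L)\sm E(L_F)=E(H_{F'})\sm E(H_F),\qquad
E(L_F)\sm E(L)=E(H_F)\sm E(H_{F'}).
\]
Thus $E(L)\prec E(L_F)$, contrary to the choice of $L_F$.

So all the $H_F$ with $F\supseteq F_v$ are the same graph $H$. If $v\notin V(H)$, then (1) holds by \eqref{star}, because $v\in X$. If $v$ lies on a path $P$ of $H$, then (2) holds with $R_v=Pv$.
\end{proof}

\subsection{The limit}

Fix sets $F_v$ as in Lemma~\ref{stable}, and let $U$ be the set of vertices that satisfy~(2). Every $a\in A$ is the first vertex of a path of $L_{F_a+a}$, so $a\in U$ and $R_a$ is the trivial path at $a$. For $a\in A$ we define
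\[
Q_a=\bigcup\,\{R_v\mid v\in U \text{ and $R_v$ starts in $a$}\}.
\]

\begin{proof}[Proof that $(Q_a\mid a\in A)$ is a domination linkage to $B$.]
Any two paths $R_v$ and $R_w$ are initial segments of paths of one linkage, namely $L_{F_v\cup F_w}$. So one is an initial segment of the other if they start in the same vertex, and they are disjoint otherwise. Hence each $Q_a$ is a path or ray starting in $a$, and the $Q_a$ are disjoint.

Let $a\in A$, and let $S\se V(G)$ be finite. As $Q_a$ is a nested union of paths $R_v$, there is a $z\in U$ such that $R_z$ starts in $a$ and contains $S\cap V(Q_a)$. We can choose it so that $R_z=Q_a$ if $Q_a$ is a path, and so that $z\notin S$ if $Q_a$ is a ray. Put
\[
F=F_z\cup\bigcup_{s\in S}F_s,
\]
and let $P$ be the path of $L_F$ that begins with $R_z$. If $s\in S$ lies on $P$, then $s$ satisfies (2) and $R_s=Ps$ starts in $a$. So $s$ lies on $Q_a$, and hence on $R_z$. Therefore $zP$ is a path from $z$ to $B$ that avoids $S-z$.

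Since $S$ was arbitrary, Lemma~\ref{criterion} applies. If $Q_a$ is a path, its last vertex lies in $B$ or dominates $B$. If $Q_a$ is a ray, it dominates $B$.
\end{proof}

\section{Variants of Theorem~\ref{main}(i)}\label{variants}

The other versions of the theorem follow by the usual translations between the versions of Menger's theorem; compare \cite[Section~4.1]{carmesin}.

\subsection{Undirected graphs}

\begin{proof}[Proof of Theorem~\ref{main}(ii).]
Replace each edge by two opposite directed edges. This changes neither the linkable sets nor the dominating vertices and rays. A ray dominates $B$ if and only if, for every finite $S\se V(G)$, the component of $G-S$ containing a tail of it meets $B$, and this depends only on its end. So the domination linkages are exactly the systems of disjoint paths and rays that link $A$ to the closure of $B$. Now apply~(i).
\end{proof}

\subsection{Edge-disjoint paths}

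A vertex or ray \emph{edge-dominates} $B$ if it sends infinitely many edge-disjoint paths to $B$. \emph{Edge-linkages} and \emph{edge-domination linkages} are defined like linkages and domination linkages, with edge-disjointness and edge-domination in place of disjointness and domination. For a digraph and $B=\{b\}$, the following is \cite[Theorem~2.1]{carmesin}.

\begin{thm}\label{edge}
Let $G$ be a graph or a digraph, and let $A,B\se V(G)$. Then $A$ has an edge-domination linkage to $B$ exactly when each of its finite subsets has an edge-linkage to $B$.
\end{thm}

\begin{proof}
We use a line digraph $D$, whose vertex set is the disjoint union of $A$ and $E(G)$. For $a\in A$ let $h(a)=\{a\}$. For $e\in E(G)$ let $h(e)$ consist of the head of $e$ if $G$ is directed, and of both endvertices of $e$ otherwise. The digraph $D$ has an edge from $x$ to $e\in E(G)-x$ whenever $e$ can be traversed starting from a vertex in $h(x)$. Let $B'$ be the set of those $x$ for which $h(x)$ meets $B$. We have the following two facts, the second by induction on $n$.
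\begin{enumerate}[(a)]
\item If a path in $G$ from $a\in A$ to $B$ has edges $e_1,\dots,e_n$ in this order, then $ae_1\dots e_n$ is a path in $D$ ending in $B'$.
\item If $xe_1\dots e_n$ is a path in $D$ with last vertex $y$, then every vertex of $h(y)$ can be reached from $h(x)$ using only edges among $e_1,\dots,e_n$.
\end{enumerate}
In particular, a finite $F\se A$ has an edge-linkage to $B$ in $G$ if and only if it has a linkage to $B'$ in $D$.

Suppose first that $(P_a\mid a\in A)$ is an edge-domination linkage to $B$. Let $F\se A$ be finite, and let $T\se V(D)$ with $|T|<|F|$. For some $a\in F$, the set $\{a\}\cup E(P_a)$ avoids $T$. Then some path from $a$ to $B$ in $G$ uses no edge from $T$, so by (a) the set $T$ does not separate $F$ from $B'$. By Theorem~\ref{menger}, $F$ has a linkage to $B'$, as required.

For the converse, Theorem~\ref{main}(i) gives a domination linkage $(Q_a\mid a\in A)$ to $B'$ in $D$. Let $W_a$ be the subgraph of $G$ formed by $a$ and those edges of $G$ that lie on $Q_a$. The $W_a$ are edge-disjoint, and by (b) every vertex of $W_a$ can be reached from $a$ within $W_a$. It suffices to find in $W_a$ a vertex $w$, or a ray starting in $a$, that sends a path to $B$ in $G-Z$ for every finite $Z\se E(G)$. Indeed, such a vertex or ray meets $B$ or else, by the argument of Lemma~\ref{criterion}, edge-dominates $B$. We can then take an $a$--$w$ path in $W_a$, or the ray, stopping it at $B$ if it meets $B$.

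If $Q_a$ is a path with last vertex $z$, then by Lemma~\ref{criterion} and (b) there is, for every finite $Z$, a path from $h(z)$ to $B$ in $G-Z$. As $h(z)$ is finite, a single $w\in h(z)$ serves for all $Z$.

Now let $Q_a$ be a ray. By K\"onig's lemma, $W_a$ contains a vertex of infinite degree or a ray starting in $a$. Either is incident with infinitely many edges of $W_a$. Given a finite $Z$, choose such an edge $e$ that comes on $Q_a$ after all elements of $Z$ lying on $Q_a$. Lemma~\ref{criterion}, applied with $S=Z\cup V(Q_ae)$, gives a path in $D-Z$ from a later vertex of $Q_a$ to $B'$, and hence one from $e$ to $B'$. By (b), and since $e\notin Z$, both endvertices of $e$ send a path to $B$ in $G-Z$. So our vertex or ray is as required.
\end{proof}

\section{Infinite gammoids}\label{gammoids}

For completeness we deduce Theorem~\ref{matroid}, much as in \cite[Section~5]{carmesin}. According to \cite{axioms}, a set system is the system of independent sets of a matroid if it contains $\emptyset$, is closed under taking subsets, and satisfies the following.
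\begin{itemize}
\item[(I3)] If $I$ is a non-maximal and $I'$ a maximal independent set, then $I+x$ is independent for some $x\in I'\sm I$.
\item[(IM)] Every independent subset of a set $Y$ extends to a maximal independent subset of $Y$.
\end{itemize}
The matroid is \emph{finitary} if every set whose finite subsets are independent is itself independent.

We use the classical fact that the linkable sets of a finite digraph form a matroid \cite{perfect,oxley}. It implies that the linkable subsets of any finite $Y\se V(G)$ form a matroid $M_Y$, since a finite subgraph of $G$ contains linkages from all of them.

\begin{proof}[Proof of Theorem~\ref{matroid}.]
By Theorem~\ref{main}(i), $\Lcal_T(G,B)$ consists of the finitely linkable sets. So it contains $\emptyset$, is closed under taking subsets and has the finitary property. It satisfies (IM) by Zorn's lemma.

Suppose that (I3) fails for $I$ and $I'$. Pick $y\notin I$ such that $I+y$ is finitely linkable. Then $y\notin I'$, so $J'+y$ is not linkable for some finite $J'\se I'$. Since (I3) fails, there is a finite $J\se I$ including $J'\cap I$ such that $J+x$ is not linkable for any $x\in J'\sm I$. In the matroid $M_{J\cup J'+y}$, the set $J$ spans $J'$, and $J'$ spans $y$. Hence $J+y$ is not linkable, contrary to the choice of $y$.
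\end{proof}

\end{document}
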